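\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{Periodic Finite Genus Solutions of the Lattice Potential KP Equation with Arbitrary Local Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, on finite regions, finite genus solutions account for all nondegenerate solutions of the lattice potential Kadomtsev-Petviashvili (lpKP) equation. Up to the additive symmetry of the equation, every such solution on a simplex of side $r$ is given by the theta function of an M-curve of genus $r(r+3)$ whose four marked points have torsion differences. Consequently every positive solution on the simplex extends to a positive solution on $\mathbb Z^3$ which is the sum of a linear function and a function periodic in all three directions. The order $r^2$ of the genus is optimal. Without the torsion condition, the least genus that reproduces a general solution exactly is $\lfloor r(r+2)/4\rfloor$.
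\end{abstract}

\section{Introduction}

Finite genus solutions are the main source of explicit quasi-periodic solutions of discrete integrable systems, and it is natural to ask how much of the solution space they cover. This paper treats that question for the lattice potential Kadomtsev-Petviashvili (lpKP) equation \cite{NCWQ},
\begin{align}
&(\beta_1-W_1)(\beta_2-\beta_3+W_{13}-W_{12})+(\beta_2-W_2)(\beta_3-\beta_1+W_{12}-W_{23})\nonumber\\
&\qquad+(\beta_3-W_3)(\beta_1-\beta_2+W_{23}-W_{13})=0.\label{lpkp}
\end{align}
Here $W$ is a function of $m\in\mathbb Z^3$, and subscripts on lattice functions denote shifts: $W_i=W(m+e_i)$ and $W_{ij}=W(m+e_i+e_j)$. We write $|m|=m_1+m_2+m_3$. The substitution $V=W-\beta\cdot m$ gives the octahedron-type equation \cite{ABS}
\begin{equation}\label{V}
(V_1-V_2)V_{12}+(V_2-V_3)V_{23}+(V_3-V_1)V_{13}=0.
\end{equation}
Adding any function of $|m|$ is a symmetry. A solution is \emph{nondegenerate} if $V_1,V_2,V_3$ are distinct at every point, and \emph{positive} if it is real and $V_1>V_2>V_3$. These are the inequalities satisfied by $W=0$ when $\beta_1<\beta_2<\beta_3$.

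Cao, Xu and Zhang \cite{CXZ} constructed special solutions of \eqref{lpkp} on hyperelliptic curves. Their method was carried over to the modified equation in \cite{XCZ}, and solitons are treated in \cite{SKZZ}. Theta function solutions on arbitrary curves follow from Fay's identity \cite{Fay} and Krichever's construction \cite{Kri,KWZ}, and we claim no novelty for them.

The closest converse results concern the equivalent Hirota equation and the dimer model. Doubly periodic data have a spectral curve \cite{Kri,Fock}, which comes from an M-curve when the data are positive \cite{KO,BCT}. Boutillier and de Tili\`ere \cite{BT} proved that all positive weights on an Aztec diamond are gauge equivalent to Fock's theta function weights, with marked points that may vary from one lattice line to the next. The evolution of doubly periodic data in the third direction is in general only quasi-periodic \cite{CT}. Periodicity is a torsion condition, studied in genus one in \cite{BD}.

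We use only four marked points and obtain periodicity in all three directions. Let $\Delta_r=\{m\in\mathbb Z_{\ge0}^3:|m|\le r\}$, $r\ge1$. The results are as follows.
\begin{itemize}
\item[(I)] Up to a function of $|m|$, \emph{every} nondegenerate solution on $\Delta_r$ is the restriction of a solution of genus $r(r+3)$ on an M-curve whose marked points have torsion differences. One marked curve serves for any given compact set of solutions (Proposition \ref{P-main}).
\item[(II)] \emph{Every} positive solution on $\Delta_r$ is the restriction of a positive solution on $\mathbb Z^3$ which is linear plus triply periodic (Proposition \ref{P-per}).
\item[(III)] A general solution on $\Delta_r$ is the restriction of a solution of genus $g$ if and only if $g\ge\lfloor r(r+2)/4\rfloor$ (Proposition \ref{P-genus}).
\end{itemize}

The proofs draw on several known ideas. Degenerations of M-curves along planar networks appear in \cite{AG}, and tropical limits of theta functions in \cite{AFMS}. Our network is modelled on those of total positivity \cite{FZ}. Schottky groups were used to prove nondegeneracy of KdV frequencies in \cite{BK}, and to describe small KP solutions in \cite{LYY}. The interpolation lemma behind (III) uses the differential Horace method \cite{AH}.

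Section 2 describes the solutions on $\Delta_r$ and recalls the theta function formula. Section 3 rewrites that formula on M-curves in terms of harmonic measures, and Section 4 shows that torsion M-curves are dense. In Section 5 we construct a planar network, which is used in Section 6 to prove (I) and (II). Section 7 and the Appendix prove (III), and Section 8 contains concluding remarks.

\section{The lpKP equation and its finite genus solutions}

\subsection{Solutions on a simplex}

A solution on $\Delta_r$ is a function on $\Delta_r$ satisfying \eqref{V} for $m\in\Delta_{r-2}$. Nondegeneracy and positivity are required for $m\in\Delta_{r-1}$. Let $S_r$ be the set of nondegenerate complex solutions, and put
\[
\Gamma_r=\{m\in\Delta_r:\ m_1m_3=0\},\qquad \#\Gamma_r=(r+1)^2 .
\]

\begin{Lemma}\label{L-data}
Restriction to $\Gamma_r$ identifies $S_r$ with a non-empty Zariski open subset of $\mathbb C^{(r+1)^2}$.
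\end{Lemma}
\begin{proof}
When $V_1\ne V_3$, equation \eqref{V} can be solved for $V_{13}$. Induction on $|m|$, and for fixed $|m|$ on $m_1+m_3$, determines $V$ rationally from $V|_{\Gamma_r}$ and uses each equation exactly once. Nondegeneracy is an open condition, satisfied by $V=-\beta\cdot m$ with distinct $\beta_i$.
\end{proof}

\subsection{The theta function formula}

Let $\mathcal R$ be a compact Riemann surface of genus $g$ with distinct points $P_0,\dots,P_3$ and a local parameter $z$ at $P_0$. Fix canonical cycles $a_j,b_j$ and holomorphic differentials $\omega=(\omega_1,\dots,\omega_g)$ with $\oint_{a_l}\omega_j=2\pi\mathrm i\delta_{jl}$. Put
\[
B_{jl}=\oint_{b_l}\omega_j,\qquad \theta(Z)=\sum_{n\in\mathbb Z^g}e^{\frac12n\cdot Bn+n\cdot Z},\qquad
U_i=\int_{P_0}^{P_i}\omega,\qquad X=\frac{\omega}{dz}(P_0),
\]
where the paths avoid the cycles. Let $\Omega_i$ be the differential of the third kind with zero $a$-periods and residues $1,-1$ at $P_i,P_0$. Its $b$-periods are $U_i$. Normalize $E_i=\exp\int\Omega_i$ by $E_i=z^{-1}(1+c_iz+\cdots)$. For $Z\in\mathbb C^g$ write $\vartheta(m)=\theta(Z+\sum m_iU_i)$, and define
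\begin{equation}\label{theta}
V^\theta(m)=\partial_X\log\theta\Big(Z+\sum m_iU_i\Big)+c\cdot m+c_0,\qquad c_0\in\mathbb C .
\end{equation}
We call this a \emph{solution of genus $g$}, and call it \emph{regular} at the points where $\vartheta\ne0$. The solutions of \cite{CXZ} are of this form with $\mathcal R$ hyperelliptic.

\begin{Lemma}[cf.\ \cite{Fay,KWZ}]\label{L-fay}
As meromorphic functions of $Z$,
\begin{equation}\label{fay}
V^\theta_i-V^\theta_j=E_i(P_j)\frac{\vartheta\,\vartheta_{ij}}{\vartheta_i\vartheta_j}\qquad(i\ne j),
\end{equation}
and $V^\theta$ satisfies \eqref{V}.
\end{Lemma}
\begin{proof}
Take $Z$ general, let $A(P)=\int_{P_0}^P\omega$, and let $D$ be the divisor of $\theta(A(P)+Z)$. The single-valued function
\[
\psi_m(P)=\frac{\theta(A(P)+Z+\sum m_iU_i)\,\theta(Z)}{\theta(A(P)+Z)\,\vartheta(m)}\prod_iE_i(P)^{m_i}
\]
spans $H^0(D+|m|P_0-\sum m_iP_i)$, and
\begin{equation}\label{BA}
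z^{|m|}\psi_m=1+\big(V^\theta(m)-V^\theta(0)\big)z+O(z^2).
\end{equation}
The difference $\psi_{m+e_i}-\psi_{m+e_j}$ lies in the same space, so it equals $(V_i^\theta-V_j^\theta)\psi_m$. Dividing by $\psi_m$ and evaluating at $P_j$ gives \eqref{fay}. By \eqref{fay}, the quotients $(V^\theta_{13}-V^\theta_{23})/(V^\theta_1-V^\theta_2)$ and $(V^\theta_{12}-V^\theta_{13})/(V^\theta_2-V^\theta_3)$ both equal $\vartheta_1\vartheta_2\vartheta_3\vartheta_{123}/(\vartheta\vartheta_{12}\vartheta_{13}\vartheta_{23})$. Their equality is \eqref{V}.
\end{proof}

We say that the marked curve is \emph{torsion} if the three divisors $N(P_i-P_0)$ are principal for some $N\ge1$. Then each $NU_i$ is a period, so a shift by $Ne_i$ changes $V^\theta$ by a constant. Hence $V^\theta$ is the sum of a linear function and a function of period $N$ in each $m_i$.

\section{Solutions on M-curves}

Let $\Sigma$ be a compact planar bordered Riemann surface with an outer boundary component and inner components labelled $1,\dots,g$. Mark $P_0,\dots,P_3$ on the outer component in the order of the boundary orientation, and let $\alpha_s$ be the arc from $P_s$ to $P_{s+1}$, with $P_4=P_0$. The double $\mathcal R$ of $\Sigma$ is an M-curve of genus $g$ (cf.\ \cite{DN}).

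For $v\in\{1,\dots,g,\alpha_0,\dots,\alpha_3\}$ let $u_v$ be the harmonic measure of $v$. For $v\ne v'$ put
\[
w_{vv'}=-\int_{v'}\partial_\nu u_v\,ds ,
\]
where $\nu$ is the outward normal, except that $w_{vv'}=0$ for two adjacent arcs. By Green's formula $w$ is symmetric. Extend each $n\in\mathbb Z^g$ to the arcs by $n_{\alpha_s}=h_s$, where
\[
(h_0,h_1,h_2,h_3)=(|m|,\ m_2+m_3,\ m_3,\ 0),
\]
and define
\begin{equation}\label{tau}
\tau(m)=\sum_{n\in\mathbb Z^g}\exp\Big(-\frac\pi2\sum_{\{v,v'\}}w_{vv'}(n_v-n_{v'})^2+n\cdot Z\Big).
\end{equation}

\begin{Lemma}\label{L-tau}
Let $z$ be real on the boundary. For a suitable choice of cycles, $B,U_i,X,c_i$ are real, $\tau(m)$ is a positive multiple of $\vartheta(m)$, and there is a real constant $\kappa\ne0$ such that
\begin{equation}\label{diff}
V^\theta_1-V^\theta_2=\kappa\frac{\tau\tau_{12}}{\tau_1\tau_2},\qquad
V^\theta_2-V^\theta_3=\kappa\frac{\tau\tau_{23}}{\tau_2\tau_3}.
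\end{equation}
\end{Lemma}
\begin{proof}
For a linear combination $u$ of the $u_v$, put $\omega[u]=2\pi\mathrm i\,\partial u$. Its imaginary part is $\pi\,du$, and along the boundary it equals $-\pi\partial_\nu u\,ds$. It therefore extends to $\mathcal R$ by reflection.

Let $b_j$ be the $j$-th inner component, and let $a_j$ be the double of a path from $\alpha_3$ to it, these paths being disjoint. Join $P_0$ to $P_i$ along $\alpha_0,\dots,\alpha_{i-1}$. Since $\oint_{a_j}\omega[u]=2\pi\mathrm i(u|_j-u|_{\alpha_3})$, we have
\[
\omega_j=\omega[u_j],\qquad \Omega_i=\omega[u_{\alpha_0}+\dots+u_{\alpha_{i-1}}].
\]
Thus $X$ and $c_i$ are real, and
\[
B_{jl}=\pi w_{jl}\ (j\ne l),\qquad B_{jj}=-\pi\sum_{v\ne j}w_{jv},\qquad
\sum_im_i(U_i)_j=\pi\sum_sw_{j\alpha_s}h_s .
\]
Write $d_s=\sum_jw_{j\alpha_s}$, $w'=w_{\alpha_0\alpha_2}$ and $w''=w_{\alpha_1\alpha_3}$. Completing the squares gives
\[
\vartheta=e^{\pi\Phi/2}\tau,\qquad \Phi(m)=\sum_sd_sh_s^2+w'(h_0-h_2)^2+w''h_1^2 .
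\]
By \eqref{fay}, which also shows $E_1(P_2)=-E_2(P_1)$, the two formulas \eqref{diff} hold with the respective constants
\[
-E_2(P_1)\,e^{\pi(d_0+w')},\qquad E_2(P_3)\,e^{\pi(d_0+d_1+w'')}.
\]
These have the same sign, because $E_2$ is real on $\alpha_0\cup\alpha_1\cup\alpha_2$ and changes sign only at $P_2$.

It remains to compute $\log|E_2(P_3)/E_2(P_1)|$, which is the principal value of $\int_{\alpha_1\cup\alpha_2}\Omega_2$. On $\alpha_2$ use $\Omega_2=\omega[u_{\alpha_0}+u_{\alpha_1}]$, and on $\alpha_1$ use $\Omega_2=-\omega[u_{\alpha_2}+u_{\alpha_3}+\sum u_j]$. Remove a small half-disc at $P_2$. By Green's formula, the flux of $u_{\alpha_1}$ through $\alpha_2$ and that of $u_{\alpha_2}$ through $\alpha_1$ then differ by $o(1)$. The principal value is therefore $\pi(w'-w''-d_1)$, and the two constants agree.
\end{proof}

The numbers $w_{vv'}$ can be modelled on any planar network.

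\begin{Lemma}\label{L-ribbon}
Let $G$ be a connected graph without loops and with positive edge weights $\ell_e$, embedded in a closed disc. Suppose that it has interior vertices $1,\dots,g$ and boundary vertices $\alpha_0,\dots,\alpha_3$ in this cyclic order, and that no edge joins two boundary vertices. Let $\ell_{vv'}$ be the total weight of the edges joining $v$ and $v'$. Then there are marked surfaces $\Sigma_\Lambda$ with
\begin{equation}\label{wl}
w_{vv'}=\Lambda\ell_{vv'}+O(1),\qquad\Lambda\to\infty .
\end{equation}
\end{Lemma}
\begin{proof}
Add the four arcs of the boundary circle to $G$. Across each edge $e$ of $G$ lay a Euclidean rectangle of width $1$ and length $\Lambda\ell_e$. Across each added arc lay a half-strip of width $1$, closed at infinity by a marked point. In each face, join the short sides by a fixed disc independent of $\Lambda$. The boundary pieces of the resulting planar surface correspond to the vertices, and the long sides of a rectangle lie in the pieces corresponding to the ends of its edge.

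In a rectangle or half-strip, $u_v$ is the sum of two terms. One is the linear function with the same values on the long sides. The other is a harmonic function, bounded by $1$, that vanishes on those sides. By Fourier expansion its gradient is $O(e^{-\pi d})$ at distance $d\ge1$ from the short sides. The rest of the surface consists of fixed pieces, on which the gradient of $u_v$ is bounded by the reflection principle. So, up to $O(1)$, only the linear functions contribute to the fluxes. Those in the half-strips concern only adjacent arcs, for which $w$ was set to zero. This gives \eqref{wl}.
\end{proof}

\section{The torsion M-curves}

We recall the Schottky uniformization \cite[Ch.~5]{BBEIM}. For distinct $p_j,q_j,\beta_i\in\mathbb C$ and small $t_j\ne0$, let $\mathfrak G$ be the group generated by the maps $\sigma_j$ with
\[
\frac{\sigma_j\lambda-p_j}{\sigma_j\lambda-q_j}=t_j\frac{\lambda-p_j}{\lambda-q_j},\qquad j=1,\dots,g .
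\]
On the quotient curve take $P_0=\infty$, $P_i=\beta_i$ and $z=1/\lambda$, and let $a_j$ be a small circle about $p_j$. Here and in Section 7 the $\beta_i$ are free parameters. The Poincar\'e series give
\begin{equation}\label{sch}
\begin{gathered}
e^{(U_i)_j}=\prod_{\sigma\in\mathfrak G/\langle\sigma_j\rangle}\frac{\sigma p_j-\beta_i}{\sigma q_j-\beta_i},\qquad e^{B_{jj}}=t_j(1+O(t)),\\
X_j=q_j-p_j+O(t),\qquad c_i=-\beta_i+O(t).
\end{gathered}
\end{equation}
A word of length $n$ contributes $1+O(|t|^n)$ to the product. The quantities $X_j$, $c_i$, $e^{(U_i)_j}$, $e^{B_{jj}}/t_j$ and $e^{B_{jl}}$ $(j\ne l)$ are holomorphic in all the parameters, also at $t=0$. The last three do not vanish.

\begin{Lemma}\label{L-dense}
Every marked surface $\Sigma$ of Section 3 is a limit of marked surfaces of the same topological type whose doubles are torsion.
\end{Lemma}
\begin{proof}
By Koebe's theorem, $\Sigma$ is the upper half-plane with $g$ disjoint discs
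\[
|\lambda-p_j|<\sqrt{t_j}\,|\lambda-\bar p_j|
\]
removed, with $P_0=\infty$ and real $P_i=\beta_i$. Its double is the Schottky curve with $q_j=\bar p_j$ and $t_j>0$. The parameter space $\mathcal U$ of these configurations is connected, since the discs can be shrunk and then moved.

With the $a$-cycles of this section, the $3g$ frequencies $(U_i)_j/2\pi\mathrm i$ are real and depend real-analytically on the point of $\mathcal U$. If all are rational, the curve is torsion by Abel's theorem. So it suffices to show that the frequency map has rank $3g$ at one point. It is then a submersion on a dense open set, and the preimage of $\mathbb Q^{3g}$ is dense.

Regard $p_j,q_j$ as independent variables. Consider the Jacobian at $t=0$ of the $(U_i)_j$ with respect to all $p_j,q_j$ and to $\beta_1,t_1,\dots,t_{g-1}$. Fix $j$ and write $(p,q)=(p_j,q_j)$. Expanding the factors $\sigma=\sigma_l^{\pm1}$ in \eqref{sch}, we get
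\begin{align*}
(U_i)_j={}&\log\frac{p-\beta_i}{q-\beta_i}\\
&+\sum_{l\ne j}t_l(p_l-q_l)^2(p-q)
\Big[\frac1{(p-q_l)(q-q_l)(p_l-\beta_i)}+(p_l\leftrightarrow q_l)\Big]+O(t^2).
\end{align*}
At $t=0$ the variables $p,q$ affect only the three rows with this $j$, and they do so with rank two. Put $R(\lambda)=\prod_i(\lambda-\beta_i)$. The covector annihilating these two columns is $\mu_i=(\beta_i-p)(\beta_i-q)/R'(\beta_i)$, because
\[
\sum_i\frac{\mu_i}{\lambda-\beta_i}=\frac{(\lambda-p)(\lambda-q)}{R(\lambda)} .
\]
Contracting with it leaves a $g\times g$ matrix. In row $j$, the $\beta_1$-entry is $(p-q)/R'(\beta_1)$, the $t_j$-entry is zero, and the $t_l$-entry for $l\ne j$ is
\[
M_l(p,q)=(p_l-q_l)^2(p-q)\Big[\frac{(p_l-p)(p_l-q)}{R(p_l)(q_l-p)(q_l-q)}+(p_l\leftrightarrow q_l)\Big].
\]
The functions $p-q,M_1,M_2,\dots$ are linearly independent, since only $M_l$ has a pole along $p=p_l$.

We show by induction on $g$ that the matrix is generically invertible. This is clear for $g=1$. Suppose it is invertible for $g-1$. Then the first $g-1$ rows have a one-dimensional kernel, and they do not involve $(p_g,q_g)$. By the linear independence, the last row does not annihilate this kernel for general $(p_g,q_g)$.

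The Jacobian determinant at $t=0$ is thus a non-zero rational function of the $p_j,q_j$. It cannot vanish identically on the set $q_j=\bar p_j$, $\operatorname{Im}p_j>0$. At a point of that set where it is non-zero, it remains non-zero for small $t_j>0$.
\end{proof}

The $w_{vv'}$ depend continuously on the point of $\mathcal U$. Hence the surfaces in Lemma \ref{L-ribbon} may be chosen with torsion doubles.

\section{The planar network}

Put $k=r+1$ and $\Gamma=\Gamma_k$. For $m\in\Gamma$ write
\[
(p,q,p',q')=(m_2,\ m_3,\ k-|m|,\ m_1),\qquad s=k-p-q=p'+q'.
\]
Note that $qq'=0$. Let $\mathcal G\subset\mathbb R^\Gamma$ be the span of $|m|^2$ and of all functions of a single $m_i$. Multiplying $\tau$ by the exponential of an element of $\mathcal G\otimes\mathbb C$ multiplies both quotients in \eqref{diff} by one and the same constant.

Consider integers $y_2,\dots,y_k$ and two integer arrays $H,H'$ on the triangle $0\le b\le a\le k$, subject to
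\begin{equation}\label{glue}
\begin{gathered}
H(a,0)=H'(a,0)=0,\qquad H(k,k)=s,\\
H'(j,j)=H(k-j,k-j)+j-s\qquad(0\le j\le k).
\end{gathered}
\end{equation}
In particular $H'(k,k)=k-p'-q'$. The number of free variables is $(k^2-1)+(k-1)=r(r+3)=:g$.

Let $\delta$ run over the increments of $H$ and of $H'$ along all steps $(1,0)$, $(0,1)$, $(1,1)$ inside the triangle. With $\varepsilon=k^{-3}$, define
\begin{align}
\mathcal E={}&\sum\delta(\delta-1)+\varepsilon\sum_{b=1}^{k-1}\Big[(H(k,b)-b+p)^2+(H'(k,b)-b+p')^2\Big]\nonumber\\
&+\varepsilon\sum_{j=2}^k(j-1)\Big[(y_j-p')^2+(k-1)y_j^2+(2j-1-k)y_j\Big].\label{E}
\end{align}
As coordinates $n\in\mathbb Z^g$ take the numbers $H(a,b)+h_1$ for the free entries of $H$, the free off-diagonal entries of $H'$, and the numbers $k-y_j$.

\begin{Lemma}\label{L-graph}
There are a graph as in Lemma \ref{L-ribbon}, a vector $\xi\in\mathbb R^g$ and an affine function $L$ such that
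\[
\mathcal E(n,m)=\sum_{\{v,v'\}}\ell_{vv'}(n_v-n_{v'})^2+n\cdot\xi+L(m).
\]
\end{Lemma}
\begin{proof}
Take two copies of the triangle, with the steps as edges, and glue them along their diagonals in opposite directions. Contract the row $b=0$ of the first copy to a vertex $\alpha_1$, and that of the second to a vertex $\alpha_3$, discarding loops. The corners $(k,k)$ of the two copies become $\alpha_3$ and $\alpha_1$ respectively. Join a vertex $\alpha_2$ to the points $(k,b)$, $0<b<k$, of the first copy, and a vertex $\alpha_0$ to those of the second. For each $y_j$ add a vertex joined to $\alpha_3$ and $\alpha_0$. This graph is planar, with the $\alpha_i$ on the outside in cyclic order, and no edge joins two of them.

By \eqref{glue}, each $\delta$ outside the rows $b=0$ is a difference $n_v-n_{v'}$ along an edge, plus a constant independent of $m$. The other squared expressions have the same form. Indeed, with $v$ the vertex concerned,
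\begin{gather*}
H(k,b)-b+p=n_v-h_2-b,\qquad H'(k,b)-b+p'=n_v-h_0+k-b,\\
y_j-p'=h_0-n_v,\qquad y_j=h_3-n_v+k .
\end{gather*}
Expanding \eqref{E} proves the lemma.
\end{proof}

Write $x_+=\max(x,0)$.

\begin{Lemma}\label{L-min}
For $m\in\Gamma$, the function $\mathcal E(\cdot,m)$ has a unique minimizer $n^m\in\mathbb Z^g$. Its arrays are
\begin{equation}\label{Hm}
H^m(a,b)=\big(\min(a-p-q,\ b-p)\big)_+
\end{equation}
and $H'^m$, given by the same formula with $p',q'$. The function $m\mapsto\mathcal E(n^m,m)$ belongs to $\mathcal G$.
\end{Lemma}
\begin{proof}
The $y_j$ are decoupled from the arrays, so we first minimize the first line of \eqref{E}. Call a pair of arrays admissible if every $\delta$ is $0$ or $1$. The pair $(H^m,H'^m)$ satisfies \eqref{glue} and is admissible, and its value is less than $2\varepsilon k^3=2$. Every non-admissible pair has value at least $2$.

An admissible $H$ satisfies $0\le H(k,b)\le s$. The point of $[0,s]$ nearest to $b-p$ is $H^m(k,b)$, and the same holds for $H'$. So the minimizers are exactly the admissible pairs that agree with $(H^m,H'^m)$ on the sides $a=k$.

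For such a pair, following a diagonal up to the side $a=k$ gives
\[
H(a,b)\ge H(k,b+k-a)-(k-a)\ge\min(a-p-q,\ b-p).
\]
Since $H\ge0$, it follows that $H\ge H^m$. Likewise $H'\ge H'^m$.

If $q=0$, then $H(j,j)\le H(k,j)\le(j-p)_+=H^m(j,j)$. If $q'=0$, the same argument applies to $H'$. In either case \eqref{glue} shows that both diagonals agree with those of $H^m$ and $H'^m$. Finally,
\[
H(a,b)\le\min\big(H(a,a),H(k,b)\big)=H^m(a,b),
\]
and likewise for $H'$. The minimizing pair is therefore unique. Its value is
\[
\varepsilon\,[F(p)+F(q)+F(p')+F(q')],\qquad F(p)=\sum_{b=1}^{k-1}(p-b)_+^2 .
\]

The bracket containing $y_j$ equals $ky_j(y_j-1)-\varrho_jy_j+p'^2$, where $\varrho_j=2p'-2j+1$ is odd and $|\varrho_j|<2k$. Its unique minimizer is $y_j=0$ if $\varrho_j<0$ and $y_j=1$ if $\varrho_j>0$. The minimum is $p'^2-(\varrho_j)_+$. From $x_+^2=\sum_{i\ge1}(2x-2i+1)_+$ for integer $x$ we get $\sum_{j=2}^k(j-1)(\varrho_j)_+=F(p')$. Hence
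\[
\mathcal E(n^m,m)=\varepsilon\Big[F(m_1)+F(m_2)+F(m_3)+\tbinom k2(k-|m|)^2\Big]\in\mathcal G .\qedhere
\]
\end{proof}

\begin{Lemma}\label{L-span}
The $g$ functions $m\mapsto n^m_v$, together with $\mathcal G$, span $\mathbb R^\Gamma$.
\end{Lemma}
\begin{proof}
The span contains all the functions $m\mapsto H^m(a,b)$. For $0\le b\le a\le k-1$, the difference $H^m(a+1,b+1)-H^m(a,b)$ is the indicator function of the set $\{p\le b,\ p+q\le a\}$. By triangularity, these indicators span all functions of $(p,q)$ that vanish for $p+q=k$. Adding the functions of $q=m_3$, which lie in $\mathcal G$, we obtain all functions of $(p,q)$. In the same way we obtain all functions of $(p',q')$.

Now $(p,q)$ are coordinates on the face $q'=0$ of $\Gamma$, and $(p',q')$ are coordinates on the face $q=0$. Given a function on $\Gamma$, subtract the function of $(p,q)$ that agrees with it on the first face. The remainder vanishes for $q'=0$, so it is a function of $(p',q')$.
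\end{proof}

\section{Periodic solutions to the lpKP}

We now apply Lemmas \ref{L-ribbon} and \ref{L-dense} to the graph of Section 5.

\begin{Proposition}\label{P-main}
Let $K\subset S_r$ be compact. There is a torsion marked M-curve of genus $r(r+3)$ with the following property. For every $V\in K$ it carries a solution \eqref{theta}, regular on $\Delta_r$, such that
\begin{equation}\label{main}
V(m)=V^\theta(m)+\eta(|m|),\qquad m\in\Delta_r,
\end{equation}
for some function $\eta$. If $V$ is positive, then $V^\theta$ can be taken regular and positive on all of $\mathbb Z^3$.
\end{Proposition}
\begin{proof}
Take surfaces $\Sigma_\Lambda$ with torsion doubles that satisfy \eqref{wl} for the graph of Lemma \ref{L-graph}. In \eqref{tau} put $Z=-\frac\pi2\Lambda\xi+\zeta$. For $m\in\Gamma$ this gives
\[
\tau(m)=e^{\frac\pi2\Lambda L(m)}\sum_n\exp\Big(-\frac\pi2\Lambda\,\mathcal E(n,m)+\rho_\Lambda(n,m)+n\cdot\zeta\Big).
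\]
Here $\rho_\Lambda$ is real, independent of $\zeta$, and $O(1+\|n\|^2)$ uniformly in $\Lambda$. The quadratic part of $\mathcal E(\cdot,m)$ is positive definite. So by Lemma \ref{L-min} there is $C>0$ with
\[
\mathcal E(n,m)-\mathcal E(n^m,m)\ge C(1+\|n\|^2)\qquad(n\ne n^m).
\]
The term $n=n^m$ therefore dominates, and
\begin{equation}\label{asym}
\tau(m)=\exp\big(\gamma_\Lambda(m)+\rho_\Lambda(n^m,m)+n^m\cdot\zeta+o_\Lambda(m,\zeta)\big),\qquad\gamma_\Lambda\in\mathcal G .
\end{equation}
The error $o_\Lambda$ is continuous in $\zeta$ and real for real $\zeta$. As $\Lambda\to\infty$ it tends to zero uniformly on bounded subsets of $\mathbb C^g$.

Given $V\in K$, define a nowhere vanishing function $\tau^*$ on $\Gamma$. Set $\tau^*=1$ on the coordinate axes, and for $m\in\Delta_{r-1}$ impose
\[
\frac{\tau^*\tau^*_{12}}{\tau^*_1\tau^*_2}=V_1-V_2\quad(m_3=0),\qquad
\frac{\tau^*\tau^*_{23}}{\tau^*_2\tau^*_3}=V_2-V_3\quad(m_1=0).
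\]
The principal value of $\log\tau^*$ is bounded uniformly on $K$, and it is real when $V$ is positive.

By Lemma \ref{L-span} there is a real linear map $J:\mathbb R^\Gamma\to\mathbb R^g$ such that $m\mapsto\varphi(m)-n^m\cdot J\varphi$ lies in $\mathcal G$ for every $\varphi$. Extend $J$ to $\mathbb C^\Gamma$ and consider the map
\[
\zeta\longmapsto J\Big(m\mapsto\log\tau^*(m)-\rho_\Lambda(n^m,m)-o_\Lambda(m,\zeta)\Big).
\]
There is a closed ball, independent of $\Lambda$ and $V$, which it sends into itself for all $V\in K$ once $\Lambda$ is large. Fix such a $\Lambda$. Brouwer's theorem gives a fixed point $\zeta$. For positive $V$ we apply the theorem to the real ball, so that $\zeta$ is real.

At the fixed point, \eqref{asym} shows that $\tau/\tau^*$ is the exponential of an element of $\mathcal G\otimes\mathbb C$. By \eqref{diff}, the differences $V_1^\theta-V^\theta_2$ for $m_3=0$ and $V^\theta_2-V^\theta_3$ for $m_1=0$ are those of $V$, multiplied by one non-zero constant. This constant is real when $V$ is positive. Rescaling $z$ makes it equal to $1$. These differences connect all the points of $\Gamma_r$ with a given $|m|$, so \eqref{main} holds on $\Gamma_r$ for some $\eta$. Moreover $\vartheta\ne0$ on $\Gamma$.

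Suppose that $\vartheta\ne0$ and \eqref{main} hold on $\Delta_d$, where $1\le d<r$. This is true for $d=1$, since $\Delta_1\subset\Gamma_r$. Formula \eqref{fay} and the nondegeneracy of $V$ give $\vartheta(m+e_i+e_j)\ne0$ for $|m|=d-1$ and $i\ne j$. The other points of level $d+1$ lie on the axes, hence in $\Gamma$. Thus $V^\theta+\eta$ is a regular solution on $\Delta_{d+1}$, and the recursion of Lemma \ref{L-data} shows that it equals $V$ there. This proves \eqref{main}.

If $V$ is positive, then $Z$ is real, so $\tau>0$ on $\mathbb Z^3$. Take $c_0$ real. By \eqref{diff}, the differences $V^\theta_1-V^\theta_2$ and $V^\theta_2-V^\theta_3$ have constant sign, and they are positive at $m=0$.
\end{proof}

\begin{Proposition}\label{P-per}
Let $\beta\in\mathbb R^3$. Every positive solution of \eqref{lpkp} on $\Delta_r$ is the restriction of a positive solution on $\mathbb Z^3$ of the form
\[
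W(m)=\Pi(m)+l\cdot m,\qquad \Pi(m+Ne_i)=\Pi(m)\quad(i=1,2,3),
\]
with $l\in\mathbb R^3$. Up to a function of $|m|$, the extension is a solution of genus $r(r+3)$. The period $N$ can be chosen uniformly on compact sets of positive solutions.
\end{Proposition}
\begin{proof}
Apply Proposition \ref{P-main}, and choose $N>r$ such that all $N(P_i-P_0)$ are principal. Extend $\eta$ from $\{0,\dots,r\}$ to a real function of period $N$. Then $W=V^\theta+\eta(|m|)+\beta\cdot m$ has the required properties, by the last paragraph of Section 2.
\end{proof}

Every finite subset of $\mathbb Z^3$ lies in a translate of some $\Delta_r$. So any positive solution on $\mathbb Z^3$ coincides, on any prescribed finite set, with one of these solutions.

\section{The least genus}

We now drop the torsion condition and the function $\eta$. For $\beta=(0,1,-1)$, the points
\[
x(p,q)=\Big(\frac{p-\beta_i}{q-\beta_i}\Big)_{i=1,2,3}
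\]
fill a dense subset of the quadric cone
\[
Q:\quad 2(x_1+x_2x_3)=(1+x_1)(x_2+x_3),
\]
whose vertex is $\mathbf 1=(1,1,1)$. The involution $\iota(x)=(1/x_1,1/x_2,1/x_3)$ preserves $Q$. The following lemma is proved in the Appendix.

\begin{Lemma}\label{L-int}
Let $r\ge0$ and $g\ge\lfloor r(r+2)/4\rfloor$, and let $x^{(1)},\dots,x^{(g)}$ be general points of $Q$. Let $f\in\mathbb C[x_1,x_2,x_3]$ have degree at most $r$. Suppose that $f$ and its gradient vanish at $\mathbf 1$, that $f|_Q$ and its differential vanish at each $x^{(j)}$, and that $f(\iota x^{(j)})=0$ for each $j$. Then $f|_Q=0$.
\end{Lemma}

\begin{Proposition}\label{P-genus}
Consider the elements of $S_r$ that are restrictions of solutions of genus $g$ regular on $\Delta_r$. They contain a non-empty Zariski open subset of $S_r$ if $g\ge\lfloor r(r+2)/4\rfloor$. Otherwise they lie in a proper subvariety.
\end{Proposition}
\begin{proof}
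By \eqref{BA}, the restriction depends algebraically on the marked curve, the divisor $D$, the $2$-jet of $z$ and $V^\theta(0)$. These data have $(3g+1)+g+2+1=4g+4$ moduli. So the set in question is constructible and has dimension at most $4g+4$. The inequality $4g+4\ge(r+1)^2$ is equivalent to $g\ge\lfloor r(r+2)/4\rfloor$. It remains to show that, when it holds, the restriction map has rank $(r+1)^2$ somewhere.

Use the curves \eqref{sch}, and put $A_j^\pm=t_j^{1/2}e^{\pm Z_j}$, so that $t_j=A_j^+A_j^-$. The term with index $n$ in $\vartheta(m)$ is
\[
\prod_j(A_j^+)^{n_j(n_j+1)/2}(A_j^-)^{n_j(n_j-1)/2}
\]
times a holomorphic factor of size $e^{O(\|n\|^2)}$. Hence $V^\theta|_{\Delta_r}$ is holomorphic near $A^\pm=0$. With $x^m=\prod x_i^{m_i}$,
\[
V^\theta(m)=c_0-\beta\cdot m+\sum_j(q_j-p_j)\big[A_j^+x(p_j,q_j)^m-A_j^-x(p_j,q_j)^{-m}\big]+O(\|A\|^2).
\]
Take the Jacobian matrix at $\beta=(0,1,-1)$, $A_j^+=\epsilon$, $A^-_j=0$, and divide its $p_j$- and $q_j$-columns by $\epsilon$. As $\epsilon\to0$, it tends to a matrix whose columns span the same space as the functions
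\[
1,\quad m_i,\quad x(p_j,q_j)^{\pm m},\quad\partial_{p_j}x(p_j,q_j)^m,\quad\partial_{q_j}x(p_j,q_j)^m .
\]
A covector $(f_m)_{m\in\Delta_r}$ annihilates these functions exactly when $f=\sum f_mx^m$ satisfies the hypotheses of Lemma \ref{L-int} at the points $x(p_j,q_j)$. For general $p_j,q_j$, this forces $f$ to be a multiple of the equation of $Q$. The rank of the limit is therefore at least $\#\Delta_r-\#\Delta_{r-2}=(r+1)^2$.

This bound persists for small $\epsilon\ne0$, and then for small $A_j^-\ne0$. At such points the curve is smooth of genus $g$, and the solution is regular and nondegenerate on $\Delta_r$.
\end{proof}

The same count shows that the order of the genus in Section 6 is optimal. Modulo functions of $|m|$, the space $S_r$ has dimension $r(r+1)$. Solutions of genus $g$ then depend on at most $4g+2$ parameters, because $c_0$ and the second coefficient of $z$ are absorbed. So for almost every positive solution, a representation \eqref{main} requires $g\ge(r^2+r-2)/4$.

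\section{Concluding remarks}

Finite genus solutions of the lpKP equation obey no local restriction other than the equation, its additive symmetry and nondegeneracy. For positive solutions this remains true when reality, regularity on the whole lattice and periodicity in three directions are required together.

Several points remain open. The smallest genus possible in Proposition \ref{P-main} is asymptotically between $r^2/4$ and $r^2$, and we have not determined the constant. The density argument gives no bound for $N$. The slope $l$ in Proposition \ref{P-per} is not prescribed, so the periodic function $\Pi$ solves \eqref{lpkp} with the parameters $\beta_i-l_i$. Finally, for data that are not positive we make no claim of regularity outside $\Delta_r$.

\appendix
\section{Proof of Lemma \ref{L-int}}

Let $\mathcal P_r$ be the space of restrictions to $Q$ of polynomials of degree at most $r$. It has dimension $(r+1)^2$. The condition at $\mathbf 1$ is well defined on $\mathcal P_r$, because the equation of $Q$ satisfies it. By semicontinuity, it suffices to find one configuration of $g_r=\lfloor r(r+2)/4\rfloor$ points for which the conditions force $f=0$ in $\mathcal P_r$. For $r=0,1$ the condition at $\mathbf 1$ is enough. Since $g_r=g_{r-2}+r$, we argue by induction from $r-2$ to $r$.

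Put $y=1+x_1$ and $v=x_2$. On $Q$ we have $x_2x_3=1-y+y(x_2+x_3)/2$. Thus $(y,v)$ are local coordinates near the conic $y=0$, on which $x_3=1/v$, and $\iota(y,v)=(y/(y-1),1/v)$. The same relation lets us write each $f\in\mathcal P_r$ as
\[
f=F_0+yF_1+y^2f',\qquad f'\in\mathcal P_{r-2}.
\]
Here $F_0$ and $F_1$ are linear combinations of pure powers of $x_2$ and $x_3$, of degrees at most $r$ and $r-1$. The decomposition is unique by a dimension count.

Let $\mathcal K\subset\mathcal P_r$ be defined by the conditions at $\mathbf 1$ and at $g_{r-2}$ general points. The function $y$ does not vanish at any of the points involved. If $f\in\mathcal K$ has $F_0=F_1=0$, then $f'$ satisfies the same conditions, and so vanishes by induction. Hence $\|f'\|\le C(\|F_0\|+\|F_1\|)$ on $\mathcal K$.

Fix general pairs $(s_j,v_j)$, $j=1,\dots,r$, and add the $r$ points $(y,v)=(\epsilon s_j,v_j)$. Suppose that, along a sequence $\epsilon\to0$, some non-zero $f\in\mathcal K$ satisfies the new conditions. Normalize it by $\|F_0/\epsilon\|+\|F_1\|=1$. Along a subsequence, $f(\epsilon s,v)/\epsilon$ converges locally uniformly to $G_0(v)+sG_1(v)$. Here $G_0,G_1$ are Laurent polynomials, not both zero, with exponents in $[-r,r]$ and $[1-r,r-1]$. The limit has a double zero at each $(s_j,v_j)$ and a zero at each $(-s_j,1/v_j)$.

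In particular $G_0(v_j)=G_1(v_j)=0$, so
\[
G_i=v^{-r}\prod_j(v-v_j)\cdot T_i(v),\qquad i=0,1,
\]
where $T_0$ has exponents in $[0,r]$ and $T_1$ has exponents in $[1,r-1]$. The remaining conditions are
\[
T_0(v_j)+s_jT_1(v_j)=0,\qquad T_0(1/v_j)-s_jT_1(1/v_j)=0 .
\]
Put $T^\pm(v)=T(v)\pm v^rT(1/v)$. These conditions say that $T_0^++sT_1^-$ and $T_0^-+sT_1^+$ vanish at the $r$ points $(s_j,v_j)$. The two polynomials lie in fixed spaces of dimensions
\[
(\lfloor r/2\rfloor+1)+(\lceil r/2\rceil-1)=r\qquad\text{and}\qquad\lceil r/2\rceil+\lfloor r/2\rfloor=r .
\]
An element of an $r$-dimensional space of polynomials that vanishes at $r$ general points is zero. Hence $T_0=T_1=0$, a contradiction. For small $\epsilon$, the $g_r$ points therefore force $f=0$. \hfill$\square$

\begin{thebibliography}{99}\small
\bibitem{AG} S. Abenda, P.G. Grinevich, Reducible M-curves for Le-networks in the totally-nonnegative Grassmannian and KP-II multiline solitons, Selecta Math. 25 (2019) 43.
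\bibitem{ABS} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Classification of integrable discrete equations of octahedron type, Int. Math. Res. Not. (2012) 1822--1889.
\bibitem{AFMS} D. Agostini, C. Fevola, Y. Mandelshtam, B. Sturmfels, KP solitons from tropical limits, arXiv:2101.10392.
\bibitem{AH} J. Alexander, A. Hirschowitz, Polynomial interpolation in several variables, J. Algebraic Geom. 4 (1995) 201--222.
\bibitem{BBEIM} E.D. Belokolos, A.I. Bobenko, V.Z. Enol'skii, A.R. Its, V.B. Matveev, Algebro-Geometric Approach to Nonlinear Integrable Equations, Springer, 1994.
\bibitem{BK} A.I. Bobenko, S.B. Kuksin, Finite-gap periodic solutions of the KdV equation are non-degenerate, Phys. Lett. A 161 (1991) 274--276.
\bibitem{BD} A. Borodin, M. Duits, Biased $2\times2$ periodic Aztec diamond and an elliptic curve, Probab. Theory Relat. Fields 187 (2023) 259--315.
\bibitem{BCT} C. Boutillier, D. Cimasoni, B. de Tili\`ere, Minimal bipartite dimers and higher genus Harnack curves, Probab. Math. Phys. 4 (2023) 151--208.
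\bibitem{BT} C. Boutillier, B. de Tili\`ere, Fock's dimer model on the Aztec diamond, arXiv:2405.20284.
\bibitem{CXZ} C. Cao, X. Xu, D.-J. Zhang, On the lattice potential KP equation, arXiv:2007.04721.
\bibitem{CT} S. Chhita, F.L. Toninelli, The domino shuffling algorithm and anisotropic KPZ stochastic growth, arXiv:1906.07231.
\bibitem{DN} B.A. Dubrovin, S.M. Natanzon, Real theta-function solutions of the Kadomtsev-Petviashvili equation, Math. USSR Izv. 32 (1989) 269--288.
\bibitem{Fay} J.D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{Fock} V.V. Fock, Inverse spectral problem for GK integrable system, arXiv:1503.00289.
\bibitem{FZ} S. Fomin, A. Zelevinsky, Total positivity: tests and parametrizations, Math. Intelligencer 22 (2000) 23--33.
\bibitem{KO} R. Kenyon, A. Okounkov, Planar dimers and Harnack curves, Duke Math. J. 131 (2006) 499--524.
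\bibitem{Kri} I.M. Krichever, Two-dimensional periodic difference operators and algebraic geometry, Soviet Math. Dokl. 32 (1985) 623--627.
\bibitem{KWZ} I. Krichever, P. Wiegmann, A. Zabrodin, Elliptic solutions to difference non-linear equations and related many-body problems, Commun. Math. Phys. 193 (1998) 373--396.
\bibitem{LYY} H. Liu, Z. You, X. Yuan, A parameterization of small-amplitude KP finite-gap solutions via classical Schottky uniformization and persistence of one- and two-gap solutions, arXiv:2608.20721.
\bibitem{NCWQ} F.W. Nijhoff, H.W. Capel, G.L. Wiersma, G.R.W. Quispel, B\"acklund transformations and three-dimensional lattice equations, Phys. Lett. A 105 (1984) 267--272.
\bibitem{SKZZ} L. Shi, P. van der Kamp, C. Zhang, D.-J. Zhang, Lattice KP type equations arising from eigenfunctions and Dbar problems, arXiv:2608.30190.
\bibitem{XCZ} X. Xu, C. Cao, D.-J. Zhang, Algebro-geometric solutions to the lattice potential modified Kadomtsev-Petviashvili equation, arXiv:2111.10775.
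\end{thebibliography}

\end{document}
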